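\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pro}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\D}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\m}{{\mathbf m}}
\newcommand{\s}{{\mathbf s}}
\newcommand{\um}{{\underline{\mathbf m}}}
\newcommand{\jj}{\mathbf j}
\newcommand{\U}{\mathtt U^{(0)}}
\newcommand{\V}{\mathcal V}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}

\title[Eyring--Kramers law for the relaxation Boltzmann equation]{A short proof of the Eyring--Kramers law for the linear relaxation Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Normand's sharp asymptotics for the small eigenvalues of the linear relaxation Boltzmann operator at low temperature, under the same hypotheses. Our quasimodes are obtained by applying the resolvent of the transport operator to quasimodes of the Witten Laplacian. The Boltzmann operator acts on them through an exact identity, which reduces the problem to two Gaussian integrals at each saddle point. The min-max principle then gives the eigenvalues.
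\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Consider particles which move in a potential $V$ on $\R^d$ and whose velocities are redrawn, at unit rate, from the Maxwellian of temperature $h>0$. Their density, divided by the square root of the equilibrium, solves the linear relaxation Boltzmann equation $h\partial_tf+P_hf=0$, where
\[
P_h=h(X+1-\Pi_h),\qquad X=v\cdot\partial_x-\partial_xV\cdot\partial_v,
\]
and $\Pi_h$ is the orthogonal projection of $L^2(\R^{2d})$ onto $\e^{-v^2/4h}L^2(\R^d_x)$. When $V$ has several wells and $h\to0$, the time scales of this equation are set by the exponentially small eigenvalues of $P_h$.

Sharp asymptotics of such eigenvalues are called Eyring--Kramers laws. They were proved in \cite{BGK,HKN} for the Witten Laplacian and in \cite{HHS} for the Kramers--Fokker--Planck operator. For other non-self-adjoint operators they were obtained in \cite{LPM,BLPM,N23} from Gaussian quasimodes, whose error function profile already appears in \cite{BEGK}. In the case of $P_h$, Robbe \cite{Robbe} counted the small eigenvalues and Normand \cite{N24} proved the Eyring--Kramers law. Normand factorizes the collision operator through a pseudo-differential operator and computes its action on a Gaussian quasimode. He then superposes such quasimodes, with a weight that approximately solves a singular differential equation, and concludes with a theorem on graded matrices.

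Our purpose is to prove the same theorem more simply. We start from the following remark: if $\Pi_hg=g$, then
\begin{equation}\label{idea}
P_h(1+X)^{-1}g=h\,\Pi_h(1+X)^{-1}Xg .
\end{equation}
We take for $g$ a Gaussian quasimode of the Witten Laplacian, multiplied by $\e^{-v^2/4h}$. Then $Xg$ is concentrated at distance $\sqrt h$ from the saddle points, where $X$ may be linearized, and for the linearized flow the right-hand side of \eqref{idea} vanishes. Thus $(1+X)^{-1}g$ is an accurate quasimode of $P_h$, and no equation has to be solved to find it.

The superposition of \cite{N24} can be recognized as a linearized and truncated version of this function (see Appendix \ref{app}). Keeping the exact flow makes the pseudo-differential calculus, the truncation parameter and the cut-offs in phase space unnecessary. To pass from quasimodes to eigenvalues we use the symmetry $v\mapsto-v$, which makes $P_h$ self-adjoint on its small spectral subspace. This device is due to H\'erau, Hitrik and Sj\"ostrand \cite{HHS} and was applied to $P_h$ in \cite{Robbe}. Here it replaces the graded matrices by the min-max principle.

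\subsection{Setting and main result}

\begin{hypo}\label{hypV}
The function $V\in\mathcal C^\infty(\R^d,\R)$ is Morse and bounded from below, and each of its derivatives of order at least two is bounded. For some $C>0$ one has $|\partial_xV(x)|\ge1/C$ when $|x|>C$. The set $\U$ of local minima of $V$ has $n_0\geq2$ elements.
\end{hypo}

In particular $V$ has finitely many critical points, and descending along its gradient lines shows that $V(x)\geq\inf V+(|x|-C)/C$. The flow $\phi_t$ of $X$ is complete and preserves the Lebesgue measure. On the domain $D=\{u\in L^2\,;\,Xu\in L^2\}$, which we also use for $P_h$, the operator $X$ is skew-adjoint and generates the unitary group $u\mapsto u\circ\phi_t$.

As in \cite{N24}, the small eigenvalues are defined by the following rough localization. It is the only result on $P_h$ that we borrow.

\begin{thm}[Robbe {\cite[Theorem 1.2]{Robbe}}]\label{robbe}
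Under Hypothesis \ref{hypV}, there are $c,C>0$ such that the following holds for $h$ small enough. The spectrum of $P_h$ in $\{|z|\le ch\}$ is made of $n_0$ exponentially small eigenvalues, counted with algebraic multiplicity, and $\|(P_h-z)^{-1}\|\le C/h$ for $|z|=ch$.
\end{thm}

Write $\V_x$ for the Hessian of $V$ at $x$. If $\s$ is a saddle point, that is, a critical point of index one, let $-\omega_\s^2$ be the negative eigenvalue of $\V_\s$, with $\omega_\s>0$. The standard labeling recalled in Section \ref{labeling} attaches to each local minimum $\m$, other than the global minimum $\um$, a number $S(\m)>0$ and a non-empty set $\jj(\m)$ of saddle points. The generic Hypothesis \ref{generic} is stated there too.

\begin{thm}[Normand {\cite[Theorem 1.3]{N24}}]\label{main}
Under Hypotheses \ref{hypV} and \ref{generic}, the eigenvalues from Theorem \ref{robbe} can be written $\lambda(\m,h)$, $\m\in\U$, in such a way that $\lambda(\um,h)=0$ and, for $\m\ne\um$,
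\[
\lambda(\m,h)\sim h\,\varrho(\m)\,\e^{-2S(\m)/h}\qquad\text{as }h\to0,
\]
where
\begin{equation}\label{rho}
\varrho(\m)=\frac1{2\pi}\sum_{\s\in\jj(\m)}\bigg(\frac{\det\V_\m}{|\det\V_\s|}\bigg)^{1/2}\kappa(\omega_\s),
\qquad
\kappa(\omega)=\int_0^\infty\frac{\omega^2\,\e^{-t}}{\cosh^2(\omega t)}\,\D t.
\end{equation}
Equivalently, with $\gamma_1=-3+2\sqrt2$, $\gamma_2=-3-2\sqrt2$ and $k(z)=\frac{2\sqrt2}{\omega(z-\gamma_2)^2}\big(\frac{z-\gamma_1}{z-\gamma_2}\big)^{\frac1{2\omega}-1}$,
\begin{equation}\label{double}
\frac{\kappa(\omega)}2=\bigg(\frac{2+\sqrt2}{2-\sqrt2}\bigg)^{\frac1\omega}\int_{\gamma_1\le z\le\gamma<1}k(\gamma)k(z)\ln\bigg(\frac{2(1+z)(1+\gamma)}{1+3z+3\gamma+z\gamma}\bigg)\D z\,\D\gamma.
\end{equation}
\end{thm}

The prefactor is given in \cite{N24} in the form \eqref{double}. Our proof yields \eqref{rho}, and the change of variables between the two is done in Appendix \ref{app}. The rate of passage over an exactly parabolic barrier for this collision model has also been computed in chemical physics, see \cite{Shushin}.

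\section{Preliminaries}

Norms and scalar products are those of $L^2(\R^{2d})$, and all limits are taken as $h\to0$. We set $L=h^{-1}P_h=X+1-\Pi_h$.

\subsection{Averaging along the flow}
Since $X$ is skew-adjoint, $R=(1+X)^{-1}$ is a contraction, and
\begin{equation}\label{R}
Ru=\int_0^\infty\e^{-t}\,u\circ\phi_{-t}\,\D t,\qquad \|Ru\|^2=\mathrm{Re}\,\langle Ru,(1+X)Ru\rangle=\mathrm{Re}\,\langle Ru,u\rangle.
\end{equation}
Let $Ju(x,v)=u(x,-v)$ and consider the indefinite Hermitian form $[u,u']=\langle Ju,u'\rangle$. From $JX=-XJ$ and $J\Pi_h=\Pi_hJ=\Pi_h$ we get $L^*=JLJ$. In particular $L$ is symmetric for $[\cdot,\cdot]$.

\begin{lem}\label{exact}
Let $g\in D$ satisfy $\Pi_hg=g$. Set $f=Rg$ and $w=RXg=g-f$. Then
\[
Lf=\Pi_hw\qquad\text{and}\qquad[Lf,f]=\|w\|^2-\|\Pi_hw\|^2.
\]
\end{lem}

\begin{proof}
We have $Lf=(1+X)f-\Pi_hf=g-\Pi_hf=\Pi_hw$. This function is even in $v$, so the real number $[Lf,f]$ is equal to $\mathrm{Re}\,\langle Lf,f\rangle=\|(1-\Pi_h)f\|^2=\|(1-\Pi_h)w\|^2$.
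\end{proof}

\subsection{Labeling of the minima}\label{labeling}
Let $x\in\R^d$ not be a local minimum of $V$, and let $\sigma=V(x)$. By the implicit function theorem or the Morse lemma, $x$ has arbitrarily small open neighborhoods $O$ such that
\begin{itemize}
\item the set $O^-=O\cap\{V<\sigma\}$ is dense in $O\cap\{V\le\sigma\}$;
\item $O^-$ has two connected components if $x$ is a saddle point, and one otherwise.
\end{itemize}
We call these neighborhoods \emph{standard}. A saddle point is \emph{separating} if the two components of $O^-$ lie in different components of $\{V<\sigma\}$.

We use the labeling of \cite[Section 4]{HHS}, see also \cite[Section 1.3]{LPM}. Let $\sigma_2>\dots>\sigma_N$ be the values of $V$ at the separating saddle points, and let $\sigma_1=+\infty$. For $k=1,\dots,N$ in turn, take each component $E$ of $\{V<\sigma_k\}$ that contains no minimum chosen earlier. Choose a global minimum $\m$ of $V|_E$ and set
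\[
E(\m)=E,\qquad\sigma(\m)=\sigma_k,\qquad S(\m)=\tfrac12\big(\sigma(\m)-V(\m)\big).
\]
Let $\jj(\m)$ be the set of separating saddle points on $\partial E(\m)$. This procedure picks each local minimum once, starting with a global minimum $\um$, and $\jj(\m)\neq\emptyset$ for $\m\ne\um$. In \cite{N24} it is phrased in terms of
\[
W(x,v)=\frac{V(x)}2+\frac{v^2}4 .
\]
This gives the same maps $S$ and $\jj$, since the sublevel sets of $W$ retract onto those of $V/2$ along $(x,v)\mapsto(x,tv)$.

\begin{hypo}\label{generic}
Every $\m\in\U$ is the unique global minimum of $V|_{E(\m)}$, and the sets $\jj(\m)$ are pairwise disjoint.
\end{hypo}

\section{Accurate quasimodes}

\subsection{Construction}
For a saddle point $\s$, let $\xi_\s$ be a unit eigenvector of $\V_\s$ for the eigenvalue $-\omega_\s^2$, and let $\ell_\s(x)=\omega_\s\,\xi_\s\cdot(x-\s)$. The function $V+\ell_\s^2$ has a non-degenerate local minimum at $\s$, with Hessian
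\begin{equation}\label{hess}
\V_\s+2\omega_\s^2\,\xi_\s\xi_\s^t=|\V_\s|:=(\V_\s^2)^{1/2}.
\end{equation}
We first extend the $\ell_\s$, $\s\in\jj(\m)$, to a single function on $\R^d$.

\begin{lem}\label{phase}
Let $\m\ne\um$, $E=E(\m)$ and $\sigma=\sigma(\m)$. For suitable signs of the $\xi_\s$, there is $\ell_\m\in\mathcal C^\infty(\R^d,\R)$, constant outside a compact set and equal to $\ell_\s$ near each $\s\in\jj(\m)$, such that
\begin{equation}\label{sign}
\ell_\m>\sqrt{\sigma-V}\ \text{ on }\overline E\setminus\jj(\m),\qquad
\ell_\m<-\sqrt{\sigma-V}\ \text{ on }\{V\le\sigma\}\setminus\overline E.
\end{equation}
In particular, $V+\ell_\m^2>\sigma$ on $\R^d\setminus\jj(\m)$.
\end{lem}

\begin{proof}
We solve \eqref{sign} locally and then glue. Fix $M>\sqrt{\sigma-\inf V}$. The constant $M$ is a solution on $E$, and $-M$ is a solution on $\R^d\setminus\overline E$. Let $x\in\partial E$. Then $V(x)=\sigma$ and $x$ is not a local minimum. Take a small standard neighborhood $O$ of $x$ containing no point of $\jj(\m)\setminus\{x\}$, and note that $O^-$ meets $E$.

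If $x\notin\jj(\m)$, then $O^-\subset E$. Hence $O\cap\{V\le\sigma\}\subset\overline E$, and $M$ is a solution on $O$.

If $x=\s\in\jj(\m)$, we may assume by \eqref{hess} that $\ell_\s^2>\sigma-V$ on $O\setminus\{\s\}$. Then $\ell_\s$ does not vanish on $O^-$, which contains $\s\pm t\xi_\s$ for small $t>0$. The two components of $O^-$ are therefore $O^-\cap\{\pm\ell_\s>0\}$. As $\s$ is separating, we can choose the sign of $\xi_\s$ so that $O\cap E=O^-\cap\{\ell_\s>0\}$. By density, a point $y\ne\s$ of $O\cap\{V\le\sigma\}$ lies in $\overline E$ if and only if $\ell_\s(y)>0$. Thus $\ell_\s$ is a solution on $O$.

Cover $\R^d$ by $E$, $\R^d\setminus\overline E$ and finitely many of the sets $O$. The conditions \eqref{sign} are preserved by convex combinations, so a subordinate partition of unity glues the local solutions into a global one. It equals $-M$ outside a compact set. It equals $\ell_\s$ near $\s\in\jj(\m)$, because $\s$ belongs to only one set of the cover.
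\end{proof}

Let $\theta(t)=(2\pi)^{-1/2}\int_{-\infty}^t\e^{-r^2/2}\,\D r$ and $c_\m=(2\pi h)^{-d/2}(\det\V_\m)^{1/4}\e^{V(\m)/2h}$. We set
\[
g_\um=c_\um\,\e^{-W/h}\qquad\text{and}\qquad g_\m=c_\m\,\theta\big(\ell_\m(x)/\sqrt h\,\big)\,\e^{-W/h}\quad\text{for }\m\ne\um.
\]
These functions satisfy $\Pi_hg_\m=g_\m$. Since $XW=0$, they belong to $D$, and $Xg_\um=0$. Our quasimodes are the functions $Rg_\m$.

\begin{lem}\label{ortho}
For $\m,\m'\in\U$, we have $\langle g_\m,g_{\m'}\rangle\to\delta_{\m,\m'}$.
\end{lem}

\begin{proof}
Let $\tilde g_\m=c_\m\1_{E(\m)}(x)\,\e^{-W/h}$, so that $\tilde g_\um=g_\um$. For $\m\neq\um$, \eqref{sign} and the bound $|\theta(t)-\1_{t>0}|\le\e^{-t^2/2}$ give
\[
\big|\theta(\ell_\m/\sqrt h)-\1_{E(\m)}\big|^2\,\e^{-V/h}\le\e^{-\max(V,\sigma(\m))/h}.
\]
Hence $\|g_\m-\tilde g_\m\|^2=O(h^{-d/2}\e^{-2S(\m)/h})$, and it suffices to treat the $\tilde g_\m$. Laplace's method and Hypothesis \ref{generic} give $\|\tilde g_\m\|\to1$. For $\m\ne\m'$, the sets $E(\m)$ and $E(\m')$ are components of sublevel sets, so they are disjoint or nested. In the first case $\langle\tilde g_\m,\tilde g_{\m'}\rangle=0$. If $E(\m')\subset E(\m)$, then $V(\m')>V(\m)$ by Hypothesis \ref{generic}, and $\langle\tilde g_\m,\tilde g_{\m'}\rangle=(c_\m/c_{\m'})\|\tilde g_{\m'}\|^2\to0$.
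\end{proof}

\subsection{Action of the transport operator}
In view of Lemma \ref{exact}, we have to describe
\[
w_\m=RXg_\m .
\]
For a saddle point $\s$, let $\phi^\s_t$ be the flow of the linearized field $X_\s=v\cdot\partial_x-\V_\s x\cdot\partial_v$, and let $R_\s=(1+X_\s)^{-1}$. The formulas \eqref{R} also hold for $R_\s$ and $\phi_t^\s$. We introduce the unitary dilation
\[
T_\s u(x,v)=h^{-d/2}\,u\Big(\frac{x-\s}{\sqrt h},\frac v{\sqrt h}\Big)
\]
and the function, independent of $h$,
\[
F_\s(x,v)=(2\pi)^{-\frac{d+1}2}\,\omega_\s\,(\xi_\s\cdot v)\,\exp\Big(-\frac{|\V_\s|x\cdot x+v^2}4\Big).
\]

\begin{prop}\label{blowup}
For $\m\ne\um$, we have in $L^2(\R^{2d})$
\[
\e^{S(\m)/h}\,w_\m=(\det\V_\m)^{1/4}\sum_{\s\in\jj(\m)}T_\s R_\s F_\s+o(1).
\]
\end{prop}

\begin{proof}
Let $\psi=V+\ell_\m^2-\sigma(\m)$. Since $XW=0$, we have $\e^{S(\m)/h}Xg_\m=(\det\V_\m)^{1/4}G$, where
\[
G=(2\pi h)^{-\frac{d+1}2}\,(v\cdot\partial_x\ell_\m)\,\exp\Big(-\frac{\psi(x)}{2h}-\frac{v^2}{4h}\Big).
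\]
Take small disjoint balls $B_\s\subset\R^d$ centered at the points $\s\in\jj(\m)$, on which $\ell_\m=\ell_\s$ and $\psi\ge|x-\s|^2/C$. By Lemma \ref{phase}, $\psi$ has a positive lower bound on the rest of the compact support of $\partial_x\ell_\m$, so the corresponding part of $G$ tends to $0$ in $L^2$. By \eqref{hess} and dominated convergence, $T_\s^{-1}(\1_{B_\s}G)\to F_\s$ in $L^2$. Thus $G=\sum_\s T_\s F_\s+o(1)$.

As $\|R\|\le1$, it remains to show that $T_\s^{-1}RT_\s F_\s\to R_\s F_\s$. By \eqref{R},
\[
T_\s^{-1}RT_\s F_\s=\int_0^\infty\e^{-t}\,F_\s\circ\phi^{\s,h}_{-t}\,\D t,
\qquad
\phi^{\s,h}_t(Z)=\frac{\phi_t\big((\s,0)+\sqrt hZ\big)-(\s,0)}{\sqrt h}.
\]
Fix $t\in\R$. The map $\phi_t$ fixes $(\s,0)$ and its differential there is $\phi_t^\s$. Hence $F_\s\circ\phi^{\s,h}_t\to F_\s\circ\phi^\s_t$ pointwise. These functions and their limit all have norm $\|F_\s\|$, so the convergence holds in $L^2$. Dominated convergence in $t$, with the bound $2\e^{-t}\|F_\s\|$, ends the proof.
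\end{proof}

\section{Computation of the approximate eigenvalues}

The next lemma contains the two Gaussian integrals on which the proof rests.

\begin{lem}\label{model}
We have $\Pi_1R_\s F_\s=0$ and $\|R_\s F_\s\|^2=\frac1{2\pi}\,\kappa(\omega_\s)\,|\det\V_\s|^{-1/2}$.
\end{lem}

\begin{proof}
Write $\omega=\omega_\s$. Since $\|F_\s\|^2=\frac{\omega^2}{2\pi}|\det\V_\s|^{-1/2}$, it is enough by \eqref{R} to show that for all $t\in\R$,
\begin{equation}\label{two}
\Pi_1(F_\s\circ\phi^\s_t)=0\qquad\text{and}\qquad\langle F_\s\circ\phi^\s_t,F_\s\rangle=\frac{\|F_\s\|^2}{\cosh^2(\omega t)}.
\end{equation}
Let $q=\omega\,\xi_\s\cdot x$ and $p=\xi_\s\cdot v$, and let $x',v'$ be the components of $x,v$ orthogonal to $\xi_\s$. Then $F_\s=A(x',v')\,p\,\e^{-(q^2+p^2)/4}$, where $A$ depends only on the transverse energy $\V_\s x'\cdot x'+v'^2$ and is thus invariant under $\phi_t^\s$. This flow sends $(q,p)$ to
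\[
q_t=q\cosh\omega t+p\sinh\omega t,\qquad p_t=q\sinh\omega t+p\cosh\omega t.
\]
From $q_t^2-p_t^2=q^2-p^2$ we get
\begin{equation}\label{odd}
(F_\s\circ\phi^\s_t)\,\e^{-p^2/4}=A(x',v')\,\e^{-q^2/4}\,p_t\,\e^{-p_t^2/2}.
\end{equation}
For fixed $q$, take $r=p_t$ as a variable in place of $p$. The right-hand side of \eqref{odd} is odd in $r$, so its integral in $p$ vanishes. This is the first identity in \eqref{two}. Again by \eqref{odd}, $\langle F_\s\circ\phi^\s_t,F_\s\rangle$ is equal, up to a factor independent of $t$, to
\[
\int_{\R^2}p\,p_t\,\e^{-\frac{p_t^2+q^2}2}\,\D p\,\D q
=\int_{\R^2}\frac{(r-q\sinh\omega t)\,r}{\cosh^2(\omega t)}\,\e^{-\frac{r^2+q^2}2}\,\D r\,\D q
=\frac{2\pi}{\cosh^2(\omega t)}.
\]
Comparing with $t=0$ gives the second identity.
\end{proof}

The approximate eigenvalues of $L$ are $\nu_\um=0$ and $\nu_\m=\varrho(\m)\,\e^{-2S(\m)/h}>0$ for $\m\ne\um$, with $\varrho$ defined by \eqref{rho}.

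\begin{prop}\label{gram}
For $\m,\m'\in\U$, we have
\[
\langle w_\m,w_{\m'}\rangle=\sqrt{\nu_\m\nu_{\m'}}\,\big(\delta_{\m,\m'}+o(1)\big)
\qquad\text{and}\qquad
\|\Pi_hw_\m\|=o(1)\sqrt{\nu_\m}.
\]
\end{prop}

\begin{proof}
As $w_\um=0$, we may assume that $\m,\m'\ne\um$ and use Proposition \ref{blowup}. For $\s\neq\s'$ and fixed $u,u'\in L^2$ we have $\langle T_\s u,T_{\s'}u'\rangle\to0$, as one sees by approximating $u$ and $u'$ by compactly supported functions. Since the sets $\jj(\m)$ are disjoint, the first estimate follows from the value of $\|R_\s F_\s\|$ in Lemma \ref{model}. The second follows from $\Pi_hT_\s R_\s F_\s=T_\s\Pi_1R_\s F_\s=0$.
\end{proof}

\section{Proof of the main result}

By Theorem \ref{robbe}, the spectral projection
\[
\Pro=\frac1{2\pi i}\int_{|z|=c}(z-L)^{-1}\,\D z
\]
has rank $n_0$, and the small eigenvalues of $P_h$ are $h$ times the eigenvalues of $L|_{\mathrm{Ran}\,\Pro}$. Since $L^*=JLJ$, we have $\Pro^*=J\Pro J$, so $\Pro$ is symmetric for $[\cdot,\cdot]$. As in \cite{LPM}, integrating the identity $z^{-1}f-(z-L)^{-1}f=-z^{-1}(z-L)^{-1}Lf$ over the circle and using the resolvent bound gives
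\begin{equation}\label{proj}
\|f-\Pro f\|\le C\|Lf\|\qquad\text{for }f\in D.
\end{equation}

For $a=(a_\m)_{\m\in\U}\in\C^{n_0}$, set
\[
g=\sum_\m a_\m g_\m,\qquad f=Rg,\qquad w=g-f=\sum_\m a_\m w_\m,\qquad u=\Pro f,
\]
and $Q(a)=\sum_\m\nu_\m|a_\m|^2$. All the terms $o(1)$ below are uniform in $a$. Proposition \ref{gram} and Lemma \ref{exact} give
\begin{equation}\label{est}
\|w\|^2=(1+o(1))\,Q(a),\qquad\|Lf\|^2=\|\Pi_hw\|^2=o(1)\,Q(a).
\end{equation}
In particular $\|u-g\|\le C\|Lf\|+\|w\|=o(1)|a|$. Since $Jg=g$, Lemma \ref{ortho} yields
\begin{equation}\label{den}
[u,u]=(1+o(1))\,|a|^2.
\end{equation}
Next, $[Lu,u]=[\Pro Lf,\Pro f]=[Lf,\Pro f]$. By \eqref{proj}, Lemma \ref{exact} and \eqref{est}, we get
\begin{equation}\label{num}
[Lu,u]=[Lf,f]+O\big(\|Lf\|^2\big)=(1+o(1))\,Q(a).
\end{equation}

For small $h$, \eqref{den} shows that the linear map $a\mapsto u$ is injective, hence an isomorphism from $\C^{n_0}$ onto $\mathrm{Ran}\,\Pro$, and that $[\cdot,\cdot]$ is a scalar product on $\mathrm{Ran}\,\Pro$. The restriction of $L$ is self-adjoint for this scalar product. By \eqref{den} and \eqref{num}, its Rayleigh quotient is
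\[
\frac{[Lu,u]}{[u,u]}=(1+o(1))\,\frac{\sum_\m\nu_\m|a_\m|^2}{\sum_\m|a_\m|^2}.
\]
By the min-max principle, its $k$-th smallest eigenvalue is $1+o(1)$ times the $k$-th smallest of the numbers $\nu_\m$, for $1\le k\le n_0$. This proves Theorem \ref{main} with the prefactor \eqref{rho}. The identity \eqref{double} is checked below. \qed

\appendix

\section{The two forms of the prefactor}\label{app}

We have $k=K'$ with $K(z)=\big(\frac{z-\gamma_1}{z-\gamma_2}\big)^{\frac1{2\omega}}$, and the constant in front of the integral in \eqref{double} is $K(1)^{-2}$. Define a decreasing bijection $z\mapsto t$ from $(\gamma_1,1]$ onto $[0,\infty)$ by
\begin{equation}\label{change}
\tanh\omega t=\frac{1-z}{\sqrt2\,(1+z)},\qquad\text{that is,}\qquad
\e^{-2\omega t}=\frac{2+\sqrt2}{2-\sqrt2}\cdot\frac{z-\gamma_1}{z-\gamma_2}.
\end{equation}
Then $K(z)/K(1)=\e^{-t}$, so the measure $k(z)\,\D z/K(1)$ becomes $\e^{-t}\,\D t$. If $t'$ corresponds to $\gamma$ in the same way, then
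\[
\frac{2(1+z)(1+\gamma)}{1+3z+3\gamma+z\gamma}=\frac1{1-\tanh\omega t\,\tanh\omega t'}=\frac{\cosh\omega t\,\cosh\omega t'}{\cosh\omega(t-t')}.
\]
Let $\beta(t)=\ln\cosh\omega t$ and $I=\int_0^\infty\e^{-t}\beta(t)\,\D t$. The right-hand side of \eqref{double} is
\[
\int_{0\le t'\le t}\e^{-t-t'}\big(\beta(t)+\beta(t')-\beta(t-t')\big)\,\D t\,\D t'=I-\frac I2=\frac I2,
\]
where we used the symmetry in $(t,t')$ for the sum of the first two terms and the variable $t-t'$ for the third. Two integrations by parts give $I=\int_0^\infty\e^{-t}\beta''(t)\,\D t=\kappa(\omega)$, which proves \eqref{double}.

The substitution \eqref{change} also relates the two constructions. In the notation of Lemma \ref{model}, it turns the linear forms superposed in \cite[Section 3]{N24} into $q_{-t}$, and their limiting weight into $\e^{-t}\,\D t$, as in \eqref{R}.

\end{document}
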